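\documentclass[12pt,reqno]{amsart}
\usepackage{mathtools,amssymb,enumerate}
\usepackage[hmarginratio={1:1},scale=0.8]{geometry}
\numberwithin{equation}{section}

\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width
0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Problem}

\title[The Minkowski problem for bounded coconvex sets]{The Minkowski problem for bounded coconvex sets in smooth cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
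\begin{abstract}
Schneider asked which measures are the surface area measures of convex sets that fill a given cone up to a bounded remainder. An explicit necessary and sufficient condition is given in every dimension, for a class of cones containing all those with $C^2_+$ or real analytic cross-sections. The condition is the boundedness of a nonlinear potential of the measure, and it determines the diameter of the remainder up to a constant factor. Equivalently, the measures for which the Monge-Amp\`ere equation has a Lipschitz solution with zero boundary values are characterized. Also characterized are the $L_p$ surface area measures of such sets for all $p<n$, and the surface area measures of sets approaching the cone at a prescribed rate.
\end{abstract}

\maketitle

\section{Introduction}

Minkowski's existence theorem describes the surface area measures of convex bodies by conditions that can be read off from the measure. It is the model for a large family of characterization problems in the Brunn-Minkowski theory; see \cite{HYZ,SchBook}. There is a parallel theory for convex subsets of a cone. Khovanski\u{\i}-Timorin \cite{KT}, motivated by singularity theory, studied those whose complement in the cone is \emph{bounded}, and Schneider \cite{Sch18,Sch21} posed the Minkowski problem for them. The aim of this paper is to solve that problem for smooth cones.

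Let $C\subset\R^n$, $n\geq 3$, be a pointed, closed, convex cone with nonempty interior, let $C^\circ$ be its dual cone, and put $\Omega=S^{n-1}\cap\Int C^\circ$. We write $\delta(v)$ for the spherical distance from $v\in\Omega$ to $\partial\Omega$, and
\[
\omega_\alpha=\{v\in\Omega:\delta(v)>\alpha\}.
\]
Let $K\subset C$ be a nonempty closed convex set with recession cone $C$. It is called \emph{$C$-full} if $C\setminus K$ is bounded, \emph{$C$-close} if $C\setminus K$ has finite volume, and \emph{$C$-asymptotic} if the distance from $x\in\partial K$ to $\partial C$ tends to $0$ as $|x|\to\infty$. Each property implies the next. The support function $h_K$ is nonpositive on $C^\circ$. The \emph{surface area measure} $S_K$ assigns to a Borel subset of $\Omega$ the $\mathcal H^{n-1}$ measure of the set of boundary points of $K$ having an outer normal in that subset.

\begin{problem}[The Minkowski problem for $C$-full sets]\label{problem}
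Find necessary and sufficient conditions for a Borel measure $\mu$ on $\Omega$ to be the surface area measure of a $C$-full set.
\end{problem}

Schneider proved in \cite{Sch18} that a solution is unique, and that one exists if $\mu$ is finite and compactly supported in $\Omega$. Compact support is not necessary. Finiteness is necessary, and every finite measure belongs to a $C$-close set \cite{Sch21}, but for $n\geq3$ that set need not be $C$-full. The characterization is recorded as open in \cite{Sch21}, together with its analogues for $C$-close and $C$-asymptotic sets.

For these two larger classes, sufficient conditions were given by Schneider \cite{Sch24} and Chou-Wang \cite{CW} and, in the language of PDE, by Lu-Zeriahi \cite{LZ} and Le \cite{Le}. Semenov-Zhao \cite{SZ} proved that in the plane, $\mu$ belongs to a $C$-asymptotic set exactly when $\int_0^{\pi/2}\mu(\omega_\alpha)\,d\alpha<\infty$. They also showed that for a circular cone in $\R^3$, no power of $\mu(\omega_\alpha)$ yields such a criterion. In Section \ref{sec example} we will see that Problem \ref{problem} cannot be decided from the function $\alpha\mapsto\mu(\omega_\alpha)$ at all. One has to examine $\mu$ near each point of $\partial\Omega$.

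For $u\in\partial\Omega$, let $B(u,r)$ be the set of points of $\Omega$ at spherical distance at most $r$ from $u$. For $\lambda,\alpha>0$, define the \emph{critical radius}
\begin{equation}\label{eq r}
r_\lambda(u,\alpha)=\sup\Big\{r\geq0:\int_{B(u,r)\setminus\omega_\alpha}\delta\,d\mu\geq\lambda^{n-1}r^n\Big\},
\end{equation}
and set
\begin{equation}\label{eq W}
W_\lambda(u)=\int_0^\infty\Big(\frac{r_\lambda(u,\alpha)}{\alpha}\Big)^2d\alpha,
\qquad
\cR(\mu)=\inf\Big\{\lambda>0:\sup_{\partial\Omega}W_\lambda\leq1\Big\},
\end{equation}
with $\inf\emptyset=\infty$. We say that $C$ is \emph{of class $C^2_+$} if its bounded cross-sections have $C^2$ boundary with positive Gauss curvature.

\begin{theorem}\label{thm main}
Let $C$ be of class $C^2_+$ and let $\mu$ be a Borel measure on $\Omega$. There exists a $C$-full set $K$ with $S_K=\mu$ if and only if
\begin{equation}\label{eq condition}
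\sup_{u\in\partial\Omega}\int_0^\infty\Big(\frac{r_\lambda(u,\alpha)}{\alpha}\Big)^2d\alpha<\infty\quad\text{for some }\lambda>0.
\end{equation}
In this case $K$ is unique and, for a constant $c$ depending only on $C$,
\begin{equation}\label{eq diam}
c^{-1}\cR(\mu)\leq\diam(C\setminus K)\leq c\,\cR(\mu).
\end{equation}
\end{theorem}

No regularity of $\mu$ is assumed. Positive curvature is needed only to write the condition in terms of round balls. Theorem \ref{thm general} gives the criterion for all \emph{doubling} cones, a class that includes every cone with real analytic cross-sections.

In analytic terms, Problem \ref{problem} asks when the Aleksandrov solution of
\[
\det\nabla^2\phi=\nu\ \text{ in }D,\qquad \phi=0\ \text{ on }\partial D,
\]
is Lipschitz, where $D\subset\R^{n-1}$ is a cross-section of $C^\circ$. The estimate \eqref{eq diam} computes its Lipschitz constant up to a factor depending only on $D$. The model for two-sided estimates by a nonlinear potential is the work of Kilpel\"ainen-Mal\'y \cite{KM} on the $p$-Laplacian and of Labutin \cite{Lab} on Hessian equations, which concerns interior values of solutions. Interior upper bounds for the gradient in Hessian equations are given by Liu-Ma-Zang \cite{LMZ}. Those results use Wolff potentials, which integrate the masses of balls. In \eqref{eq r}, the shape of the set that is tested at depth $\alpha$ is selected by the measure.

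Theorem \ref{thm main} also gives information on infinite measures, and hence on the problem studied in \cite{SZ}.

\begin{theorem}\label{thm rate}
Let $C$ be of class $C^2_+$, let $\mu$ be a locally finite Borel measure on $\Omega$, and put $R(\alpha)=\cR(\mu\mres\omega_\alpha)$. If $\int_0^1R(\alpha)\,d\alpha<\infty$, then $\mu=S_K$ for a $C$-asymptotic set $K$. Any $C$-asymptotic set $K$ with $S_K=\mu$ satisfies
\begin{equation}\label{eq rate}
c^{-1}\alpha R(\alpha)\leq\sup_{\Omega\setminus\omega_\alpha}|h_K|\leq c\int_0^\alpha R(t)\,dt,\qquad0<\alpha\leq1,
\end{equation}
where $c$ depends only on $C$.

In particular, let $\varphi:(0,1]\to(0,\infty)$ be nondecreasing with $\int_0^\alpha\varphi(t)\,\frac{dt}t=O(\varphi(\alpha))$. There exists a $C$-asymptotic set $K$ with $S_K=\mu$ and $|h_K|=O(\varphi(\delta))$ near $\partial\Omega$ if and only if $R(\alpha)=O(\varphi(\alpha)/\alpha)$ as $\alpha\to0$.
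\end{theorem}

For $p\in\R$ and $K\neq C$, the \emph{$L_p$ surface area measure} of $K$ is $|h_K|^{1-p}S_K$. For $p=0$ it is $n$ times the cone-volume measure. Schneider \cite{Sch18} for $p=0$, and Yang-Ye-Zhu \cite{YYZ} for the other $p\neq n$, found $C$-full sets with prescribed \emph{compactly supported} $L_p$ surface area measure. See Ai-Ye-Zhu \cite{AYZ} for $C$-close sets.

\begin{theorem}\label{thm Lp}
Let $C$ be of class $C^2_+$ and $p<n$. A nonzero Borel measure $\mu$ on $\Omega$ is the $L_p$ surface area measure of a $C$-full set if and only if $\cR(\delta^{p-1}\mu)<\infty$.
\end{theorem}

Theorems \ref{thm rate} and \ref{thm Lp} extend to doubling cones as well. Our method does not cover cones with flat faces or edges, such as polyhedral cones. Nor does Theorem \ref{thm rate} settle the problem for $C$-asymptotic sets when no rate is prescribed.

Section \ref{sec cones} introduces doubling cones, and Section \ref{sec pde} contains the facts about Monge-Amp\`ere measures that we need. Theorem \ref{thm main} is proved in Section \ref{sec main}. Section \ref{sec further} contains the proofs of Theorems \ref{thm rate} and \ref{thm Lp}, followed by an example.

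\section{$C$-full sets and doubling cones}\label{sec cones}

Put $d=n-1$. Fix an orthonormal basis with $-e_1\in\Int C$ and $e_1\in\Int C^\circ$, and let
\[
D=\{x\in\R^d:(1,x)\in\Int C^\circ\},\qquad\Phi(x)=\frac{(1,x)}{\sqrt{1+|x|^2}}.
\]
Then $D$ is a bounded open convex set containing $0$, and $\Phi:\overline D\to\overline\Omega$ is bi-Lipschitz. We write $a\lesssim b$ if $a\leq cb$ with $c$ depending only on $D$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The volume of a set in its ambient space is denoted by $|\cdot|$, and the polar of a convex body $Y$ by $Y^\circ$. Let $\|\cdot\|$ be the Minkowski functional of $D$ and
\[
\tau(x)=1-\|x\|,\qquad x\in\R^d.
\]
The function $\tau$ is concave, and $\tau\asymp\delta\circ\Phi$ on $D$.

Let $\cW$ be the set of continuous concave functions on $\overline D$ that vanish on $\partial D$. By \cite[Sections 2 and 3]{SZ}, the formula $w_K(x)=-h_K(1,x)$ defines a bijection from the $C$-asymptotic sets onto $\cW$. Clearly $K\subset K'$ if and only if $w_K\geq w_{K'}$. For $w\in\cW$, put
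\[
L(w)=\sup_D\frac w\tau.
\]

\begin{lemma}\label{lem height}
If $K$ is $C$-asymptotic, then $\diam(C\setminus K)\asymp L(w_K)$. In particular, $K$ is $C$-full if and only if $L(w_K)<\infty$.
\end{lemma}
\begin{proof}
We have $C=\{(-a,p):a\geq h_D(p)\}$. For $x\in\overline D$, the support function of the truncated cone $\{(-a,p)\in C:a\geq L\}$ at $(1,x)$ is $\sup_{a\geq L}a(\|x\|-1)=-L\tau(x)$. So $K$ contains this truncated cone if and only if $w_K\leq L\tau$. It remains to note that $|(-a,p)|\asymp a$ on $C$, and that $C\setminus K$ contains the origin unless it is empty.
\end{proof}

Suppose that $\partial D$ is $C^1$. For $\xi\in\partial D$, let $\xi^*$ be the gradient of $\|\cdot\|$ at $\xi$, and set
\[
g_\xi(x)=\|x\|-\langle\xi^*,x\rangle,\qquad f_\xi(y)=g_\xi(\xi+y)=\|\xi+y\|-1\quad(y\perp\xi^*).
\]
Both functions are convex and nonnegative, $g_\xi$ is $1$-homogeneous, and $f_\xi(0)=0$.

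\begin{defi}
The cone $C$ is \emph{doubling} if $D$ is strictly convex, $\partial D$ is $C^1$, and there is $A\geq2$ such that
\begin{equation}\label{eq doubling}
f_\xi(ay)\leq Af_\xi(y)\qquad\text{for all }\xi\in\partial D,\ y\perp\xi^*,\ a\in[-2,2].
\end{equation}
\end{defi}

Conditions of this kind, and the two lemmas below, are familiar from Bruna-Nagel-Wainger \cite{BNW} and Benoist \cite{Ben}. We include the short proofs.

\begin{lemma}\label{lem finite type}
Suppose that $\partial D$ is $C^m$, $m\geq2$, and that for every $\xi\in\partial D$ and every unit vector $e\perp\xi^*$, the Taylor polynomial of order $m$ of $r\mapsto f_\xi(re)$ at $0$ is nonzero. Then $C$ is doubling. This applies if $C$ is of class $C^2_+$, or if the bounded cross-sections of $C$ or of $C^\circ$ have real analytic boundary, in the sense that all such cones are doubling.
\end{lemma}
\begin{proof}
Let $Q(r)=\sum a_jr^j$ be the Taylor polynomial and $q(r)=\sum|a_j||r|^j$. By compactness, $q(r)\gtrsim|r|^m$ for $|r|\leq1$, and $f_\xi(re)-Q(r)=o(|r|^m)$, uniformly in $\xi$ and $e$. On the interval with endpoints $0$ and $r$, the maximum of $|Q|$ is comparable to $q(r)$, by equivalence of norms on polynomials. The maximum of $f_\xi(\cdot\,e)$ on that interval is $f_\xi(re)$. Hence $f_\xi(re)\asymp q(r)$ for $|r|\leq r_0$, with a uniform $r_0>0$. By convexity, $f_\xi(re)\asymp|r|$ for $|r|\geq r_0/2$. Strict convexity and \eqref{eq doubling} follow.

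The body $D^\circ$ is a cross-section of $C$, and polarity preserves the class $C^2_+$ \cite[Section 2.5]{SchBook}. So the hypothesis holds with $m=2$ if $C$ is of class $C^2_+$. If $\partial D$ is real analytic, it contains no segment, and the hypothesis holds for some $m$ by compactness. If $\partial D^\circ$ is real analytic, this shows that $C^\circ$ is doubling, and Lemma \ref{lem geometry}(4) below shows that $C$ is doubling.
\end{proof}

From now on $C$ is doubling. For $\xi,\eta\in\partial D$ and $s>0$, define
\begin{gather*}
\rho(\xi,\eta)=g_\xi(\eta)=1-\langle\xi^*,\eta\rangle,\\
V(\xi,s)=\{a\eta:0\leq a<1,\ \eta\in\partial D,\ \rho(\xi,\eta)\leq s\},\qquad
E(\xi,s)=\{y\perp\xi^*:f_\xi(y)\leq s\}.
\end{gather*}
By \emph{coordinates at $\xi$} we mean the affine coordinates $(z,y)$ given by
\[
x=(1-z)\xi+y,\qquad z\in\R,\ y\perp\xi^*.
\]
Their Jacobian is $1/|\xi^*|\asymp1$. In these coordinates
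\begin{equation}\label{eq tau}
\tau(x)=z-g_\xi(x),
\end{equation}
and in particular $z>0$ on $D$.

\begin{lemma}\label{lem geometry}
Let $C$ be doubling.
\begin{enumerate}
\item If $x$ has coordinates $(z,y)$ at $\xi$ with $0\leq z\leq\frac12$, then
\[
f_\xi(y)\leq g_\xi(x)\leq Af_\xi(y)\quad\text{and}\quad\rho(\xi,x/\|x\|)\leq Af_\xi(y).
\]
\item $|V(\xi,s)|\asymp|E(\xi,s)|$ for $0<s\leq\frac12$.
\item There is $\kappa\geq1$ such that $\rho(\eta_1,\eta_2)\leq\kappa\max\{\rho(\xi,\eta_1),\rho(\xi,\eta_2)\}$ for all $\xi,\eta_1,\eta_2\in\partial D$.
\item $C^\circ$ is doubling.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from $g_\xi(x)=(1-z)f_\xi(y/(1-z))$, $\|x\|\geq1-z$, convexity, and \eqref{eq doubling}.

The points $\eta\in\partial D$ with $\rho(\xi,\eta)<1$ are those of the form
\begin{equation}\label{eq eta}
\eta=\frac{\xi+y}{1+f_\xi(y)},\qquad\text{and then}\qquad\rho(\xi,\eta)=\frac{f_\xi(y)}{1+f_\xi(y)}.
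\end{equation}
So for $s\leq\frac12$,
\[
\tfrac12\conv\big(\{0\}\cup(\xi+E(\xi,s))\big)\subset V(\xi,s)\subset\conv\big(\{0\}\cup(\xi+E(\xi,2s))\big).
\]
Since $E(\xi,2s)\subset2E(\xi,s)$, this gives (2).

For (3), let $s$ be the maximum on the right. As $\rho$ is bounded, we may assume $s\leq\frac12$. Let $y_i$ correspond to $\eta_i$ in \eqref{eq eta}, so that $f_\xi(y_i)\leq2s$. Then $f_\xi(2y_1-y_2)\leq\frac12(f_\xi(4y_1)+f_\xi(-2y_2))\leq2A^2s$. Therefore
\[
\langle\eta_1^*,\xi+y_2\rangle=2\langle\eta_1^*,\xi+y_1\rangle-\langle\eta_1^*,\xi+2y_1-y_2\rangle\geq2-(1+2A^2s),
\]
and $\rho(\eta_1,\eta_2)\leq g_{\eta_1}(\xi+y_2)\leq(2+2A^2)s$.

For (4), note that $D^\circ$ is strictly convex with $C^1$ boundary, and that its function $\rho$ takes the value $\rho(\eta,\xi)$ at $(\xi^*,\eta^*)$. Taking $\eta_2=\xi$ in (3) gives $\rho(\eta,\xi)\leq\kappa\rho(\xi,\eta)$, so property (3) passes to $D^\circ$. It therefore suffices to show that (3) implies \eqref{eq doubling} for any strictly convex $D$ with $C^1$ boundary.

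Fix $\xi$ and a unit vector $e\perp\xi^*$. Put $F(r)=f_\xi(re)$ and let $\eta_r$ correspond to $re$ in \eqref{eq eta}. For $|r|,|r'|\leq4$,
\[
\rho(\eta_r,\eta_{r'})\asymp g_{\eta_r}(\xi+r'e)=F(r')-F(r)-F'(r)(r'-r).
\]
Comparing $\rho(\eta_r,\xi)$ with $\rho(\xi,\eta_r)$ gives $rF'(r)\lesssim F(r)$. Integrating, we get $F(2r)\lesssim F(r)$ for $|r|\leq2$. By (3) with center $\xi$ and the preceding estimate,
\[
\rho(\eta_{-r},\eta_{\varepsilon r})\lesssim\rho(\eta_{\varepsilon r},\eta_{-r}),\qquad
\rho(\eta_{-r},\eta_{\varepsilon r})\geq|rF'(-r)|-F(-r),
\]
and the same symmetry applies with the roles of the two sides exchanged. In particular, for $0<\varepsilon\leq1$ and $|r|\leq2$,
\[
\varepsilon^{-1}F(-\varepsilon r)\leq|rF'(-\varepsilon r)|\lesssim\rho(\eta_{-\varepsilon r},\eta_r).
\]
These inequalities compare the two sides of $0$ only at different scales. To compare them at the same scale we use the doubling estimate just proved at every point $\eta_a$, $|a|\leq3$. Put $F_a(h)=F(a+h)-F(a)-F'(a)h$. The symmetry of $\rho$ gives
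\[
(1+c')F_a(h)\leq hF_a'(h)\leq c''F_a(h)\qquad(|a|,|a+h|\leq4)
\]
with uniform $c',c''>0$. Let $m$ be the measure $F''$. These two inequalities say that the barycenter of $m$ on any subinterval $I$ of $[-4,4]$ lies at distance at least $2\varepsilon_0|I|$ from both endpoints, for a uniform $\varepsilon_0>0$. Hence removing from $I$ an end piece of length $\varepsilon_0|I|$ leaves at least the fraction $\varepsilon_0$ of $m(I)$. After boundedly many such removals, we find that each half of $I$ carries a fixed fraction of $m(I)$. With $I=[-|r|,|r|]$ this gives $F(-r)\leq|rF'(-r)|\lesssim rF'(r)\lesssim F(r)$. Thus \eqref{eq doubling} holds for $|y|\leq1$. For $|y|\geq1$ it follows from $f_\xi(y)\asymp|y|$.
\end{proof}

By (3), the function $\rho(\xi,\eta)+\rho(\eta,\xi)$ is a quasi-metric comparable to $\rho$. By a theorem of Mac\'ias-Segovia \cite{MS}, a small power of any quasi-metric is comparable to a metric. We thus fix $\gamma,c_0\in(0,1]$ and a metric $\rho_*$ on $\partial D$ with
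\begin{equation}\label{eq metric}
c_0\rho^\gamma\leq\rho_*\leq\rho^\gamma.
\end{equation}

\section{Some estimates from PDE}\label{sec pde}

For a concave function $w$, let $\M[w]$ be the Monge-Amp\`ere measure of $-w$. Thus $\M[w](X)$ is the volume of the set of supergradients of $w$ at points of $X$. For a Borel measure $\mu$ on $\Omega$, define a measure on $D$ by
\[
\widetilde\mu(X)=\int_{\Phi(X)}\langle v,e_1\rangle\,d\mu(v).
\]
By \cite[Section 3]{SZ}, a $C$-asymptotic set $K$ satisfies
\begin{equation}\label{eq dictionary}
S_K=\mu\quad\text{if and only if}\quad\M[w_K]=\widetilde\mu.
\end{equation}

The following facts can be found in Figalli \cite[Chapter 2]{Fig}.
\begin{enumerate}[(M1)]
\item Let $w_1,w_2\in C(\overline D)$ be concave and $U\subset D$ be open. If $\M[w_1]\leq\M[w_2]$ in $U$ and $w_1\leq w_2$ on $\partial U$, then $w_1\leq w_2$ in $U$.
\item Every finite Borel measure on $D$ equals $\M[w]$ for a unique $w\in\cW$.
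\item $\M[w_1+w_2]\geq\M[w_1]+\M[w_2]$, and $\M$ is weakly continuous under locally uniform convergence.
\item If $U$ is bounded, open and convex, and $F\in C(\overline U)$ is concave and vanishes on $\partial U$, then $(\max F)^d\leq c(d)(\diam U)^d\M[F](U)$.
\end{enumerate}

\begin{lemma}\label{lem extension}
Let $w\in\cW$ and $L=L(w)<\infty$. Then the supergradients of $w$ in $D$ lie in $-LD^\circ$, so that $\M[w](D)\lesssim L^d$. Moreover, $w$ extends to a concave function on $\R^d$ with $w\geq L\tau$ outside $D$.
\end{lemma}
\begin{proof}
Let $\ell(x)=a-\langle p,x\rangle$ support $w$ from above at $x_0\in D$. Since $\ell\geq0$ on $D$, we have $a\geq h_D(p)$, and so $\ell\geq h_D(p)\tau$ on $\R^d$. Evaluating at $x_0$ gives $h_D(p)\leq L$. Outside $D$ we have $\tau\leq0$, and hence $\ell\geq L\tau$. The infimum of all such $\ell$ is the required extension.
\end{proof}

In particular, $L(w)$ is comparable to the Lipschitz constant of $w$.

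The next lemma explains the weight $\delta$ in \eqref{eq r}. Part (2) is a form of the weighted maximum principle of Jerison \cite{Jer}, in the endpoint case treated by Le \cite{Le}. The proof uses the Legendre transform, as in Tso's proof \cite{Tso} of the parabolic maximum principle. Points of $\R\times\R^{d-1}$ are written $(z,y)$.

\begin{lemma}\label{lem flat}
The following hold with constants depending only on $d$.
\begin{enumerate}
\item Let $Y\subset\R^{d-1}$ be an origin-symmetric convex body. If $F$ is continuous and concave on $[0,2T]\times2Y$ and $0\leq F\leq h$, then
\[
|Y|\int_{(0,T]\times Y}z\,d\M[F]\lesssim h^d.
\]
\item Let $E\subset\R^{d-1}$ be a convex body and $U\subset(0,\infty)\times E$ be bounded, open and convex. If $F\in C(\overline U)$ is concave, vanishes on $\partial U$, and takes the value $h>0$ at a point $(t,0)\in U$, then
\[
h^d\lesssim|E|\int_Uz\,d\M[F].
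\]
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases let $F^*(a,q)=\max\,(F(z,y)-az-\langle q,y\rangle)$, the maximum being over the domain of $F$. This function is convex, Lipschitz, and nonincreasing in $a$. Wherever it is differentiable, the maximizer is unique and equals $-\nabla F^*$. An interior point is a maximizer exactly when $(a,q)$ is a supergradient there. Hence, for a Borel set $X$ in the interior of the domain,
\begin{equation}\label{eq legendre}
\int_Xz\,d\M[F]=\int_{\{-\nabla F^*\in X\}}(-\partial_aF^*)\,da\,dq.
\end{equation}
We also use that $|Y||Y^\circ|\asymp1$ for origin-symmetric $Y$, by John's theorem.

(1) Let $(a,q)$ be a supergradient at $(z,y)\in(0,T]\times Y$. Since $F\geq0$ at $(z+T,y)$ and on $\{z\}\times(y+Y)$, we have $a\geq-h/T$ and $q\in hY^\circ$. On this range of $(a,q)$ we have $0\leq F^*\leq5h$. Integrating first in $a$, we bound \eqref{eq legendre} by $5h\,|hY^\circ|$.

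(2) Let $Y=E-E\supset E$ and $q\in\frac h2Y^\circ$. For $a\geq0$, the function being maximized is at most $h/2$ on $\partial U$, which contains $\overline U\cap\{z=0\}$. Hence $\lim_{a\to\infty}F^*(a,q)\leq h/2$, and the maximizers lie in $U$ as long as $F^*(a,q)>h/2$. Since $F^*(0,q)\geq h$, the right side of \eqref{eq legendre} with $X=U$ is at least $\frac h2\,|\frac h2Y^\circ|$.
\end{proof}

\section{The Minkowski problem for $C$-full sets}\label{sec main}

Let $\nu$ be a Borel measure on $D$. For $\xi\in\partial D$ and $s,t>0$, put
\[
G(\xi,s,t)=\Big(|V(\xi,s)|\int_{V(\xi,s)\cap\{\tau\leq t\}}\tau\,d\nu\Big)^{1/d},
\]
and let $G(\xi,0,t)=0$. This is nondecreasing in $s$ and $t$. In analogy with \eqref{eq r} and \eqref{eq W}, define
\begin{gather*}
s_\lambda(\xi,t)=\sup\{s\geq0:G(\xi,s,t)\geq\lambda s\},\qquad
P_\lambda(\xi)=\int_0^\infty s_\lambda(\xi,t)\,\frac{dt}{t^2},\\
\cN(\nu)=\inf\Big\{\lambda>0:\sup_{\partial D}P_\lambda\leq1\Big\}.
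\end{gather*}
A number competing in the supremum defining $s_\lambda$ or $r_\lambda$ will be called \emph{admissible}. If $a\geq1$ and $s$ is admissible for $s_{a\lambda}$, then $as$ is admissible for $s_\lambda$. Arguing likewise for $r_\lambda$, we obtain
\begin{equation}\label{eq scaling}
P_{a\lambda}\leq a^{-1}P_\lambda,\qquad W_{a\lambda}\leq a^{-2(n-1)/n}W_\lambda\qquad(a\geq1).
\end{equation}
Both $\cN$ and $\cR$ are monotone in the measure and homogeneous of degree $1/d$. If $P_\lambda(\xi)\leq1$, then $s_\lambda(\xi,1)\leq1$ by monotonicity in $t$. Testing a fixed $s>1$ with $V(\xi,s)=D$ therefore gives
\begin{equation}\label{eq first moment}
\int_D\tau\,d\nu\lesssim\cN(\nu)^d.
\end{equation}

\begin{theorem}\label{thm general}
Let $C$ be doubling and let $\nu$ be a Borel measure on $D$. There exists a Lipschitz function $w\in\cW$ with $\M[w]=\nu$ if and only if $\cN(\nu)<\infty$, and then $L(w)\asymp\cN(\nu)$.

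Consequently, a Borel measure $\mu$ on $\Omega$ is the surface area measure of a $C$-full set $K$ if and only if $\cN(\widetilde\mu)<\infty$. The set $K$ is unique, and $\diam(C\setminus K)\asymp\cN(\widetilde\mu)$.
\end{theorem}

The first part is a combination of Propositions \ref{prop nec} and \ref{prop suf}. The second then follows from Lemma \ref{lem height}, \eqref{eq dictionary} and (M1).

\subsection{Necessity of the condition}

\begin{prop}\label{prop nec}
If $w\in\cW$ and $L=L(w)<\infty$, then $\cN(\M[w])\lesssim L$.
\end{prop}

We may assume $L>0$. Put $\nu=\M[w]$, fix $\xi\in\partial D$, and define
\[
\beta(s,t)=\min\Big\{\frac{w((1-t)\eta)}t:\eta\in\partial D,\ \rho(\xi,\eta)\leq s\Big\},\qquad s\geq0,\ 0<t\leq1.
\]
Then $0\leq\beta\leq L$. The function $\beta$ is nonincreasing in $s$, and also in $t$, because $w$ is concave and vanishes on $\partial D$. The next lemma shows that mass near the segment $[0,\xi]$ forces $\beta$ to vary. Let $\Gamma=\max\{20,A^3\}$.

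\begin{lemma}\label{lem increment}
If $0<t\leq1/\Gamma$ and $0<s\leq4t$, then
\[
G(\xi,s,t)\lesssim t\big(\beta(s,t)-\beta(\Gamma s,\Gamma t)\big)+Ls.
\]
\end{lemma}
\begin{proof}
Extend $w$ as in Lemma \ref{lem extension} and use coordinates at $\xi$. Let $E=E(\xi,s)$, $Y=E-E$, and $Z=[0,10t]\times2Y$. By convexity and \eqref{eq doubling}, $f_\xi\leq A^2s$ on $2Y$. Lemma \ref{lem geometry}(1) then gives
\[
g_\xi(x)\leq\Gamma s,\qquad\rho(\xi,x/\|x\|)\leq\Gamma s\qquad(x\in Z).
\]
Write $\beta'=\beta(\Gamma s,\Gamma t)$. On $Z\cap D$ we have $\tau\leq z\leq\Gamma t$, and so $w\geq\beta'\tau$. On $Z\setminus D$ we have $w\geq L\tau$. In both cases, \eqref{eq tau} and $0\leq\beta'\leq L$ show that the concave function
\[
F=w-\beta'z+L\Gamma s
\]
is nonnegative on $Z$.

If $x\in V(\xi,s)$ and $\tau(x)\leq t$, then $g_\xi(x)\leq s$. Hence $\tau(x)\leq z\leq5t$ and, by Lemma \ref{lem geometry}(1), $y\in E\subset Y$. This applies in particular to a point $x_*=(1-t)\eta$ realizing $\beta(s,t)$. Its first coordinate lies in $[t,5t]$, and so
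\[
F(x_*)\leq h:=t(\beta(s,t)-\beta')+L\Gamma s.
\]
For every $x\in Z$, the point $x'=x_*+(x_*-x)/10$ lies in $Z$, and $x_*=\frac1{11}x+\frac{10}{11}x'$. Thus $F\leq11h$ on $Z$. Lemma \ref{lem geometry}(2) and Lemma \ref{lem flat}(1) with $T=5t$ now give
\[
G(\xi,s,t)^d\lesssim|Y|\int_{(0,5t]\times Y}z\,d\M[F]\lesssim h^d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop nec}]
By Lemma \ref{lem extension}, $G\lesssim L$ everywhere, and so
\begin{equation}\label{eq crude}
s_\lambda(\xi,t)\lesssim L/\lambda\qquad(t>0).
\end{equation}
Moreover $G(\xi,s,t)\lesssim Ls$ whenever $s\geq t$. For $s>1/\Gamma$ this follows from $G\lesssim L$, and otherwise from Lemma \ref{lem increment} applied to $G(\xi,s,s)$. Hence $s_\lambda(\xi,t)\leq t$ for all $t$ once $\lambda/L$ exceeds a constant depending on $D$. We assume this from now on.

Let $t_k=2^{-k}/\Gamma$, $k\geq0$, and fix an integer $J$ with $2^{J/2}\geq\Gamma$. Choose $a_k$ admissible for $s_\lambda(\xi,t_k)$, with $a_k=0$ for $k<J$ and for all large $k$. Put
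\[
b_k=\sum_{j\geq k}2^{(j-k)/2}a_j,\qquad\Sigma=\sum_k\frac{a_k}{t_k}<\infty.
\]
Since $a_j\leq t_j$ and $\sum_{i\geq0}2^{-i/2}<4$, we have
\[
a_k\leq b_k\leq4t_k,\qquad b_k\geq\sqrt2\,b_{k+1},\qquad\sum_k\frac{b_k}{t_k}\leq4\Sigma.
\]
The numbers $\beta_k=\beta(b_k,t_k)$ form a nondecreasing sequence in $[0,L]$. For $k\geq J$ we have $\beta(\Gamma b_k,\Gamma t_k)\geq\beta_{k-J}$. Lemma \ref{lem increment} therefore yields
\[
\lambda a_k\leq G(\xi,b_k,t_k)\lesssim t_k(\beta_k-\beta_{k-J})+Lb_k\qquad(k\geq J),
\]
the case $b_k=0$ being trivial. Dividing by $t_k$ and summing, we get $\lambda\Sigma\lesssim JL+4L\Sigma$. If $\lambda/L$ is large enough, the last term can be absorbed, and $\Sigma\lesssim L/\lambda$. Take the supremum over all choices of $(a_k)$ and use \eqref{eq crude}:
\[
P_\lambda(\xi)\leq\sum_{k\geq J}\frac{s_\lambda(\xi,t_k)}{t_k}+\int_{t_J}^\infty s_\lambda(\xi,t)\,\frac{dt}{t^2}\lesssim\frac L\lambda.
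\]
The constants do not depend on $\xi$, and so $\cN(\nu)\lesssim L$.
\end{proof}

\subsection{Sufficiency of the condition}

\begin{prop}\label{prop suf}
If $\cN(\nu)<\infty$, then there exists $w\in\cW$ with $\M[w]=\nu$ and $L(w)\lesssim\cN(\nu)$.
\end{prop}

We will build a barrier out of the potential. For this, $s_\lambda$ must be replaced by a function that varies slowly along $\partial D$. With $\gamma$ and $c_0$ from \eqref{eq metric}, fix
\[
c_1=\frac{2^{1/\gamma}A}\gamma,\qquad\theta=\frac{\gamma^2}{24c_1},\qquad\Lambda=\max\Big\{\frac8\gamma,\ \kappa(c_0\theta)^{-1/\gamma}\Big\}.
\]

\begin{lemma}\label{lem sigma}
Suppose that $P_1\leq1$ on $\partial D$. There is $\sigma:\partial D\times(0,\infty)\to(0,\infty)$ such that, for all $\xi,\eta\in\partial D$ and $t>0$:
\begin{enumerate}
\item $\sigma(\eta,t)\leq\sigma(\eta,at)\leq a^{1+\gamma}\sigma(\eta,t)$ for $a\geq1$;
\item $|\sigma(\xi,t)^\gamma-\sigma(\eta,t)^\gamma|\leq\theta\rho_*(\xi,\eta)$;
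\item $\int_0^\infty\sigma(\eta,r)r^{-2}\,dr\leq1$, and hence $\sigma(\eta,t)\leq t$;
\item $G(\xi,s,2t)<\Lambda s$ whenever $s>\sigma(\xi,t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma_0(\eta,t)^\gamma$ be the supremum of the number $(\min\{t,1\}^2/\Lambda)^\gamma$ and of all the numbers
\[
s^\gamma-\theta\rho_*(\xi,\eta),\qquad\text{where }\xi\in\partial D,\ s>0,\ G(\xi,s,2t)\geq\Lambda s.
\]
If one of the latter is positive, then $\rho(\xi,\eta)\leq(c_0\theta)^{-1/\gamma}s$. Lemma \ref{lem geometry}(3) then gives $V(\xi,s)\subset V(\eta,\Lambda s)$. So $G(\eta,\Lambda s,2t)\geq\Lambda s$, which implies $\Lambda s\leq s_1(\eta,2t)$. Consequently
\[
\Lambda\sigma_0(\eta,t)\leq\min\{t,1\}^2+s_1(\eta,2t),\qquad\int_0^\infty\sigma_0(\eta,t)\,\frac{dt}{t^2}\leq\frac4\Lambda.
\]
By construction $\sigma_0$ is nondecreasing in $t$, so that $\sigma_0(\eta,t)\leq4t/\Lambda$, and it satisfies (2) and (4). Now let
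\[
\sigma(\eta,t)=\sup_{a\geq1}a^{-1-\gamma}\sigma_0(\eta,at).
\]
This is finite, and (1), (2) and (4) are immediate. By the monotonicity of $\sigma_0$,
\[
\sigma(\eta,t)\leq(1+\gamma)\int_1^\infty a^{-2-\gamma}\sigma_0(\eta,at)\,da.
\]
Integrating against $dt/t^2$ gives $\int_0^\infty\sigma(\eta,t)t^{-2}\,dt\leq\frac{1+\gamma}\gamma\cdot\frac4\Lambda\leq1$.
\end{proof}

With $\sigma$ as in Lemma \ref{lem sigma}, define the barrier on $D'=\{0<\tau\leq\frac12\}$ by
\[
\Psi((1-t)\eta)=t\Big(1+\int_t^\infty\sigma(\eta,r)\,\frac{dr}{r^2}\Big),\qquad\eta\in\partial D.
\]
It satisfies $\tau\leq\Psi\leq2\tau$, and it is lower semi-continuous by Fatou's lemma. It need not be concave. The following lemma takes the place of concavity.

\begin{lemma}\label{lem barrier}
Let $x_0=(1-t)\xi$ with $\xi\in\partial D$ and $0<t\leq\frac14$, and put $s=\sigma(\xi,t)$. There is $b\geq1$ such that $\Psi(x_0)=bt+s$ and
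\[
\Psi\leq b\tau+\tfrac98s\qquad\text{on }V(\xi,As)\cap\{\tau\leq2t\}.
\]
\end{lemma}
\begin{proof}
Define $b$ by $\Psi(x_0)=bt+s$. Since $\sigma(\xi,\cdot)$ is nondecreasing, $b\geq1$. For the same reason,
\[
\int_{t'}^t\sigma(\xi,r)\,\frac{dr}{r^2}\leq s\Big(\frac1{t'}-\frac1t\Big),
\]
both for $t'\leq t$ and for $t'\geq t$. This means that
\begin{equation}\label{eq radial}
\Psi((1-t')\xi)\leq bt'+s\qquad(0<t'\leq2t).
\end{equation}

Next let $\rho(\xi,\eta)\leq As$. By Lemma \ref{lem sigma}(2), $\sigma(\eta,r)^\gamma\leq\sigma(\xi,r)^\gamma+\theta As^\gamma$ for all $r>0$. Since $\theta A\leq1$, the mean value theorem and Lemma \ref{lem sigma}(1) give
\[
\sigma(\eta,r)-\sigma(\xi,r)\leq c_1\theta s^\gamma\max\{s,\sigma(\xi,r)\}^{1-\gamma}\leq c_1\theta s\big(1+(r/t)^{1-\gamma^2}\big).
\]
Therefore, for $0<t'\leq2t$,
\[
\Psi((1-t')\eta)-\Psi((1-t')\xi)\leq c_1\theta s\big(1+\gamma^{-2}(t'/t)^{1-\gamma^2}\big)\leq\frac{3c_1\theta}{\gamma^2}\,s=\frac s8.
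\]
Together with \eqref{eq radial}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop suf}]
By homogeneity and uniqueness, it suffices to assume $P_1\leq1$ on $\partial D$ and to find a solution with $L(w)\lesssim1$. By \eqref{eq first moment}, $\int\tau\,d\nu\lesssim1$. So by (M2) there are $w_j\in\cW$ with $\M[w_j]=\nu\mres\{\tau\geq1/j\}$, and by (M1) they increase with $j$. If $w_j\lesssim\tau$ uniformly in $j$, their limit belongs to $\cW$, and it is the required solution by (M3). Thus it suffices to prove:
\[
\text{if $w\in\cW$ and $\M[w]\leq\nu$, then $w\lesssim\tau$.}
\]

Fix $\varepsilon>0$ and let
\[
\Theta=\sup_{D'}\frac{(w-\varepsilon)_+}\Psi.
\]
We will show that $\Theta\lesssim1$, independently of $\varepsilon$. This gives $w\lesssim\tau$ on $D'$, and hence on $D$, since $w((1-t)\eta)/t$ is nonincreasing in $t$.

We may assume $\Theta>0$. The quotient is upper semi-continuous and vanishes near $\partial D$, so the supremum is attained at a point $x_0=(1-t)\xi\in D'$. The concave function $\psi=(w-\varepsilon)/\Theta$ satisfies
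\[
\psi\leq\Psi\leq2\tau\ \text{ on }D',\qquad\psi(x_0)=\Psi(x_0),\qquad\M[\psi]\leq\Theta^{-d}\nu.
\]

Suppose first that $t>\frac14$. Then $\psi(x_0)>\frac14$, and the convex set $\{\psi>\frac18\}$ lies in $\{\tau>\frac1{16}\}$. Applying (M4) to $\psi-\frac18$ gives $1\lesssim\Theta^{-d}\int\tau\,d\nu$, and so $\Theta\lesssim1$.

Now suppose that $t\leq\frac14$. Take $s$ and $b$ from Lemma \ref{lem barrier}, and note that $0<s\leq t$. In coordinates at $\xi$ we have $x_0=(t,0)$. Let
\[
Z=[0,2t]\times E(\xi,s),\qquad\ell=bz+\frac s4+\frac{sz}{2t},\qquad U=\{x\in D:\psi(x)>\ell(x)\}.
\]
The set $U$ is open and convex, and it contains $x_0$ because $(\psi-\ell)(x_0)=s/4$. On $\partial D$ we have $\psi<0<\ell$, and therefore $\psi-\ell$ vanishes on $\partial U$.

We claim that $U\subset Z$. By Lemma \ref{lem geometry}(1) and \eqref{eq tau},
\begin{equation}\label{eq Z in V}
Z\cap D\subset V(\xi,As)\cap\{\tau\leq2t\}.
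\end{equation}
Hence Lemma \ref{lem barrier}, \eqref{eq tau}, $b\geq1$ and Lemma \ref{lem geometry}(1) show that
\[
\psi\leq bz-f_\xi(y)+\tfrac98s\qquad\text{on }Z\cap D.
\]
On the lateral boundary of $Z$ we have $f_\xi(y)=s$, so the right side equals $bz+s/8<\ell$. On the face $z=2t$ we have $\ell=bz+\frac54s$, which again exceeds the right side. The face $z=0$ does not meet $D$. Thus $U$ contains an interior point of $Z$ and avoids $\partial Z$, which proves the claim.

On $U$ we now have $z\leq\ell<\psi\leq2\tau$. Apply Lemma \ref{lem flat}(2) to $\psi-\ell$, and then use \eqref{eq Z in V}, Lemma \ref{lem geometry}(2) and Lemma \ref{lem sigma}(4):
\[
s^d\lesssim\Theta^{-d}|E(\xi,s)|\int_U\tau\,d\nu\lesssim\Theta^{-d}G(\xi,As,2t)^d\leq\Theta^{-d}(\Lambda As)^d.
\]
Hence $\Theta\lesssim1$.
\end{proof}

\subsection{Cones of class $C^2_+$}

\begin{lemma}\label{lem compare}
If $C$ is of class $C^2_+$, then $\cR(\mu)\asymp\cN(\widetilde\mu)$ for every Borel measure $\mu$ on $\Omega$.
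\end{lemma}
\begin{proof}
In this case $\rho(\xi,\eta)\asymp|\xi-\eta|^2$ and $|V(\xi,s)|\asymp\min\{s,1\}^{(d-1)/2}$. The measure $\delta\mu$ is comparable to the image under $\Phi$ of $\tau\nu$, where $\nu=\widetilde\mu$. Let $\xi\in\partial D$ and $u=\Phi(\xi)$. The constants $c_2,\dots,c_5\geq1$ below depend only on $D$.

Let $s\geq\min\{t,1\}^2$ be admissible for $s_\lambda(\xi,t)$. The integral of $\tau\,d\nu$ over $V(\xi,s)\cap\{\tau\leq t\}$ is then $\gtrsim\lambda^ds^{n/2}$, and $\Phi$ maps this set into $B(u,c_2\sqrt s)\setminus\omega_{c_2t}$. So $c_2\sqrt s$ is admissible for $r_{\lambda/c_3}(u,c_2t)$. It follows that
\[
s_\lambda(\xi,t)\leq\min\{t,1\}^2+r_{\lambda/c_3}(u,c_2t)^2,\qquad P_\lambda(\xi)\leq2+c_2W_{\lambda/c_3}(u).
\]
By \eqref{eq scaling}, $\cN(\nu)\lesssim\cR(\mu)$.

Conversely, for $x\in D\setminus\{0\}$ we have $\tau(x)\lesssim|x-\xi|$, and hence $\big|x/\|x\|-\xi\big|\lesssim|x-\xi|$. Therefore
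\[
\Phi^{-1}(B(u,r)\setminus\omega_\alpha)\subset V(\xi,c_4r^2)\cap\{\tau\leq c_4\alpha\}.
\]
Let $\lambda>\cN(\nu)$, and let $r>0$ be admissible for $r_{c_5\lambda}(u,\alpha)$. If $c_5$ is large, then $r\leq1$ by \eqref{eq first moment}, and
\[
G(\xi,c_4r^2,c_4\alpha)^d\gtrsim r^{d-1}(c_5\lambda)^dr^{d+1},
\]
with an implied constant independent of $c_5$. So for large $c_5$, the number $c_4r^2$ is admissible for $s_\lambda(\xi,c_4\alpha)$. This gives $W_{c_5\lambda}(u)\leq P_\lambda(\xi)\leq1$, and $\cR(\mu)\leq c_5\cN(\nu)$.
\end{proof}

By \eqref{eq scaling}, condition \eqref{eq condition} is equivalent to $\cR(\mu)<\infty$. Theorem \ref{thm main} therefore follows from Theorem \ref{thm general} and Lemmas \ref{lem finite type} and \ref{lem compare}.

\section{Consequences and an example}\label{sec further}

The next two proofs use only Theorem \ref{thm general} and the relation $\cR(\mu)\asymp\cN(\widetilde\mu)$. They apply to every doubling cone if $\cR(\mu)$ is replaced by $\cN(\widetilde\mu)$.

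\subsection{$C$-asymptotic sets with a prescribed rate}

\begin{proof}[Proof of Theorem \ref{thm rate}]
Fix $\alpha\in(0,1]$ and put $\alpha_j=2^{-j}\alpha$. Let $\mu_0=\mu\mres\omega_\alpha$ and $\mu_j=\mu\mres(\omega_{\alpha_j}\setminus\omega_{\alpha_{j-1}})$ for $j\geq1$. These measures are finite, so there are $w_j\in\cW$ with $\M[w_j]=\widetilde{\mu_j}$. By Theorem \ref{thm general},
\[
L(w_0)\asymp R(\alpha),\qquad w_j\lesssim R(\alpha_j)\,\tau.
\]

Suppose that $\int_0^\alpha R<\infty$. As $R$ is nonincreasing, $\sum_{j\geq0}\alpha_jR(\alpha_j)\leq2\int_0^\alpha R$. For $j\geq1$, the measure $\widetilde{\mu_j}$ is carried by a set $\{\tau\leq c\alpha_j\}$, on which $w_j\lesssim\alpha_jR(\alpha_j)$. Comparison with a constant on $\{\tau>c\alpha_j\}$, using (M1), extends this bound to $D$. Hence $\overline w=\sum_{j\geq0}w_j$ converges uniformly and belongs to $\cW$.

By (M1) and (M3), the solutions for the finite measures $\widetilde{\mu_0}+\dots+\widetilde{\mu_j}$ increase with $j$ and lie below $\overline w$. Their limit $w\leq\overline w$ belongs to $\cW$ and satisfies $\M[w]=\widetilde\mu$. It is the only such function, by (M1). On $\Phi^{-1}(\Omega\setminus\omega_\alpha)$ we have $\tau\lesssim\alpha$, and so $w\lesssim\sum_{j\geq0}\alpha_jR(\alpha_j)$ there. This proves the existence statement and the upper bound in \eqref{eq rate}.

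For the lower bound, let $K$ be any $C$-asymptotic set with $S_K=\mu$. Choose $a\in(0,1)$ with $a\asymp\alpha$ such that $\delta\circ\Phi\leq\alpha$ on $\{0<\tau\leq a\}$, and let $m=\max_{\{\tau=a\}}w_K$. By (M1), $w_0\leq w_K$. Since $\M[w_0]$ vanishes on $\{0<\tau<a\}$, another use of (M1) gives $w_0\leq m\tau/a$ on this set, and hence on $D$. Therefore
\[
R(\alpha)\lesssim L(w_0)\leq\frac ma\lesssim\frac1\alpha\sup_{\Omega\setminus\omega_\alpha}|h_K|.
\]
The assertion about $\varphi$ follows from the existence statement and \eqref{eq rate}.
\end{proof}

\subsection{The $L_p$ Minkowski problem for $C$-full sets}

\begin{proof}[Proof of Theorem \ref{thm Lp}]
Put $\nu=(1+|x|^2)^{(1-p)/2}\widetilde\mu$. The equation $|h_K|^{1-p}S_K=\mu$ is equivalent to
\begin{equation}\label{eq Lp}
\M[w]=w^{p-1}\nu
\end{equation}
for $w=w_K$, and the condition $\cR(\delta^{p-1}\mu)<\infty$ is equivalent to $\cN(\tau^{p-1}\nu)<\infty$. If $K\neq C$ is $C$-full, then $w(0)\tau\leq w\leq L(w)\tau$ with $w(0)>0$. So necessity follows from Theorem \ref{thm general}.

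For sufficiency, let $m\geq1$ and
\[
\mathcal F=\{w\in\cW:w(0)=1,\ w\leq m\tau\}.
\]
This set is nonempty and convex, and it is compact in $C(\overline D)$ by Lemma \ref{lem extension}. By concavity, its members satisfy $\tau\leq w\leq c$ with $c$ depending only on $D$. Hence
\[
\min\{\tau^{p-1},c^{p-1}\}\,\nu\leq w^{p-1}\nu\leq m^{(p-1)_+}\tau^{p-1}\nu.
\]
By Theorem \ref{thm general} there is $Tw\in\cW$ with $\M[Tw]=w^{p-1}\nu$ and $Tw\leq c'm^{(p-1)_+/d}\tau$. The measure on the left above is nonzero, so (M1) gives $Tw(0)\geq c''>0$. Here $c'$ and $c''$ do not depend on $w$ or $m$.

Since $(p-1)_+<d$, the map $w\mapsto Tw/Tw(0)$ sends $\mathcal F$ into itself when $m$ is large. It is also continuous. Indeed, if $w_i\to w$ in $\mathcal F$, the functions $Tw_i$ are uniformly Lipschitz, and each of their limit points equals $Tw$ by (M3) and (M1). Schauder's theorem gives $w\in\mathcal F$ and $a>0$ with $\M[aw]=w^{p-1}\nu$. Since $p-1\neq d$, a positive multiple of $w$ solves \eqref{eq Lp}. The corresponding set is $C$-full by Lemma \ref{lem height}.
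\end{proof}

\subsection{Two measures with the same growth}\label{sec example}

Let $C$ be of class $C^2_+$ and fix $u_0\in\partial\Omega$. Put $b_k=(k2^k)^{-1/2}$. For all large $k$, choose $v_k\in\Omega$ with $\delta(v_k)=2^{-k}$, and let $\mu$ consist of atoms of mass $2^kb_k^n$ at the points $v_k$. This measure is finite, and $\mu(\omega_\alpha)$ does not depend on the choice of the points.

\begin{prop}
\begin{enumerate}
\item If each $v_k$ has spherical distance $2^{-k}$ from $u_0$, then $\mu$ is not the surface area measure of a $C$-full set.
\item If each $v_k$ has spherical distance $b_k$ from $u_0$, then $\mu$ is the surface area measure of a $C$-full set.
\end{enumerate}
\end{prop}
\begin{proof}
Note that $\delta\mu$ has mass $b_k^n$ at $v_k$.

(1) Fix $\lambda>0$. For large $k$, the radius $\lambda^{-(n-1)/n}b_k$ exceeds $2^{-k}$, so it is admissible for $r_\lambda(u_0,\alpha)$ whenever $\alpha\geq2^{-k}$. Since $\sum2^kb_k^2=\sum1/k$ diverges, $W_\lambda(u_0)=\infty$.

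(2) For $i<j$, the distance between $v_i$ and $v_j$ is at least $(1-2^{-1/2})b_i>b_i/5$. So the closed spherical caps with centers $v_j$ and radii $b_j/10$ are pairwise disjoint. Choose $\lambda$ with $\lambda^{n-1}=2\cdot10^n$. Let $r>0$ be admissible for $r_\lambda(u,\alpha)$, and let $j$ be the least index with $v_j\in B(u,r)\setminus\omega_\alpha$. Then $\alpha\geq2^{-j}$ and
\[
\lambda^{n-1}r^n\leq\sum_{i\geq j}b_i^n\leq2b_j^n.
\]
Thus $r\leq b_j/10$, and $u$ lies in the $j$th cap. In particular $j$ is determined by $u$. It follows that $W_\lambda(u)\leq2^jb_j^2\leq1$.
\end{proof}

The two choices differ by moving $v_k$ a distance $o(\sqrt{\delta(v_k)})$. In case (2), the radius $b_k$ is admissible for $r_1(u_0,2^{-k})$, so that $W_1(u_0)=\infty$. The parameter $\lambda$ in \eqref{eq condition} therefore cannot be fixed in advance.

\end{document}
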